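\documentclass[aps,onecolumn,notitlepage,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks

\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The Petrov type D equation without the non-degeneracy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Petrov type D equation of a non-extremal vacuum isolated horizon involves the inverse cubic root of the Weyl component $\Psi_2$, and the known classification theorems assume that $\Psi_2$ has no zeros. We remove that assumption. We prove that if the equation holds wherever $\Psi_2\neq0$, then either $\Psi_2$ vanishes identically or its zeros are isolated and have positive index. On a closed surface of any genus, $\Psi_2$ therefore vanishes everywhere or nowhere. No symmetry or analyticity is assumed, and a fixed finite number of derivatives suffices. Consequently, a horizon with a compact space of null generators that is nowhere of type II is either of type D at every point or of type O at every point. For genus $>0$ its Gauss curvature and rotation scalar are constant. Examples show that compactness cannot be replaced by completeness.
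\end{abstract}

\maketitle

\section{Introduction}

Isolated horizons describe black holes in equilibrium in terms of the geometry of a single null surface \cite{ABL}. In the non-extremal vacuum case that geometry is encoded in a metric $g$ and a rotation $1$-form $\omega$ on the $2$-dimensional space $S$ of the null generators. If the horizon is stationary to the second order, these data also fix the Weyl tensor along it, and the requirement of Petrov type D becomes a differential equation on $(g,\omega)$ \cite{LPkerr,DLP1}. Its axisymmetric solutions on the sphere were found in \cite{LPkerr,DLP2}. Dobkowski-Ry{\l}ko, Kami\'nski, Lewandowski and Szereszewski showed that on a closed surface of genus $>0$ the only solutions have constant curvature and no rotation \cite{DKLS1}. These results were later extended to horizons that are non-trivial circle bundles over $S$ \cite{DLR,LO}.

All of those theorems assume that the Weyl component $\Psi_2$ vanishes nowhere. It was noted in \cite{DKLS1} that further solutions might appear if the Weyl tensor were allowed to degenerate on a subset of $S$. The analogous question for extremal horizons was settled in \cite{LPextremal,DKLS2}, where $\Psi_2$ obeys a linear first order equation. In the non-extremal case the equation is non-linear and loses its principal part exactly at the zeros of $\Psi_2$, so the standard unique continuation theorems do not apply.

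In this paper we prove a unique continuation theorem for the type D equation and deduce that on a closed surface $\Psi_2$ cannot vanish on a non-empty proper subset. This gives the general solution for genus $>0$ with no restriction on the zeros. It also shows that on the sphere the non-degeneracy is automatic unless the Weyl tensor vanishes on the whole horizon. The theorems are stated in Sec.~\ref{summary}.

\section{The Petrov type D equation with degenerate points}\label{equation}

Let $S$ be a connected, oriented $2$-manifold without boundary, with a Riemannian metric $g_{AB}$ and a $1$-form $\omega_A$. Denote by $K$, $\eta$ and $D_A$ the Gauss curvature, the area form and the covariant derivative of $g_{AB}$. Given a cosmological constant $\Lambda$, we set
\begin{equation}\label{Psi}
d\omega\ =:\ \Omega\,\eta,\qquad\qquad \Psi\ :=\ K-\frac{\Lambda}{3}+i\Omega .
\end{equation}
We will use positively oriented complex coordinates and the associated null frame,
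\begin{equation}
g_{AB}dx^Adx^B=\frac{2}{P^2}\,dz\,d\bar z,\qquad m^A\partial_A=P\partial,\qquad \partial:=\partial_z,\quad \db:=\partial_{\bar z}.
\end{equation}
At the points where $\Psi\ne0$ the Petrov type D equation is \cite{DLP1,DKLS1}
\begin{equation}\label{typeD}
\bar m^A\bar m^BD_AD_B\Psi^{-\frac13}\ =\ \db\big(P^2\,\db\,\Psi^{-\frac13}\big)\ =\ 0 ,
\end{equation}
for any local branch of the root. Clearing the denominators gives an equation that makes sense on all of $S$,
\begin{equation}\label{poly}
3\Psi\,\db\big(P^2\db\Psi\big)-4P^2\big(\db\Psi\big)^2\ =\ 0 .
\end{equation}
A $C^2$ function $\Psi$ satisfies (\ref{poly}) on $S$ if and only if it satisfies (\ref{typeD}) on the set $\{\Psi\neq0\}$. Indeed, (\ref{poly}) extends to the closure of that set by continuity, and it is trivial in the interior of the zero set.

The spacetime meaning of the equation is the following. Let $H$ be a non-extremal isolated horizon in a $4$-dimensional spacetime that solves the vacuum Einstein equations with the cosmological constant $\Lambda$. Assume that $H$ is stationary to the second order: its null symmetry extends to a vector field that preserves the spacetime metric, connection and curvature at the points of $H$. Let $S$ be the space of the null generators. If $H$ is a non-trivial $U(1)$ bundle over $S$, then $\omega$ is defined on $S$ only locally, but $\Omega$ and $\Psi$ are still global \cite{DLR,LO}. By Sec.~III of \cite{DLP1}, the Newman--Penrose components of the Weyl tensor at $H$ have the form
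\begin{equation}\label{weyl}
\Psi_0=\Psi_1=0,\qquad \Psi_2=-\tfrac12\Psi,\qquad \Psi_3=k_1\Psi+k_2\db\Psi,\qquad \Psi_4=k_3\Psi+k_4\db\Psi+k_5\db^2\Psi ,
\end{equation}
with continuous coefficients $k_1,\dots,k_5$. Where $\Psi\neq0$, the Petrov type is D if (\ref{typeD}) holds and II otherwise. Thus (\ref{poly}) says precisely that \emph{$H$ has no point of type II}. A priori it allows the types III, N and O on an arbitrary closed subset.

We fix an integer $k\geq3$, to be specified in Sec.~\ref{high}, and assume that
\begin{equation}\label{reg}
g\in C^{k+2},\qquad \Psi\in C^k .
\end{equation}
The second condition follows from the first if $\omega\in C^{k+1}$. In Secs.~\ref{finite}--\ref{high} the relation (\ref{Psi}) plays no role, and $\Psi$ is any complex solution of (\ref{poly}).

Two reformulations will be needed. In a coordinate disc choose a function $u$ with $\db u=P^{-2}$. By (\ref{reg}) and elliptic regularity, $u\in C^5$. Integrating twice, we see that
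\begin{equation}\label{linear}
\db\big(P^2\db f\big)=0\qquad\Longleftrightarrow\qquad f=a+b\,u\quad\text{with $a,b$ holomorphic},
\end{equation}
where $b=P^2\db f$. Next, on the set $\{\Psi\neq0\}$ the function
\begin{equation}\label{v}
v\ :=\ -\frac{\db\Psi}{3\Psi}
\end{equation}
is single valued and satisfies the Riccati equation
\begin{equation}\label{riccati}
\db\big(P^2v\big)+P^2v^2\ =\ 0 .
\end{equation}
Conversely, if $v$ is a $C^1$ solution of (\ref{riccati}) and $\db w=v$, then $f=e^w$ is a nowhere vanishing solution of (\ref{linear}). In particular $v\in C^4$.

Below, $B(c,s)$ is the open coordinate disc with center $c$ and radius $s$. The symbols $d^2z$, $\nabla$ and $\Delta=4\partial\db$ refer to the Euclidean metric of the coordinate. The letter $C$ denotes absolute constants, independent of $S$, $g$, $\Psi$ and $k$. We also fix a smooth function $\rho(x)=\rho_0(|x|)$ on $\mathbb C$ with unit integral, such that $\rho_0$ is non-increasing, constant on $[0,\frac13]$ and zero on $[\frac23,\infty)$. We write $\rho_t(x)=t^{-2}\rho(x/t)$.

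\section{The Petrov type D equation at zeros of finite order}\label{finite}

Let $Z\subset S$ be the closed set of points at which $\Psi$ and all its derivatives of order $\leq k$ vanish. In this section we describe the zeros outside $Z$.

Put such a zero at $z=0$, and let $Y(z,\bar z)$ be the lowest non-vanishing homogeneous part of the Taylor expansion of $\Psi$. Its degree $n$ satisfies $1\le n\le k$, and
\begin{equation}\label{taylor}
\db^j\Psi=\db^jY+o(|z|^{n-j}),\qquad j=0,1,2 .
\end{equation}
The terms of degree $2n-2$ in (\ref{poly}) give
\begin{equation}
3Y\db^2Y=4(\db Y)^2 .
\end{equation}
If $l$ is the degree of $Y$ in $\bar z$, comparison of the top coefficients yields $3l(l-1)=4l^2$, so $l=0$. Hence $Y$ is a non-zero multiple of $z^n$, and the zero is isolated.

It follows that $z^{-n}\Psi$ extends continuously to $z=0$ with a non-zero value. Near $0$ we may therefore define a continuous function $f=(z^{-n}\Psi)^{-1/3}$. For $z\neq0$ it solves (\ref{linear}), because that equation is preserved under multiplication by holomorphic functions. By (\ref{taylor}) we have $\db f=o(|z|^{-1})$, so the holomorphic function $b=P^2\db f$ has a removable singularity at $0$. The same is then true of the bounded function $a=f-bu$. We obtain
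\begin{equation}\label{normal}
\Psi\ =\ \frac{z^n}{(a+bu)^{3}},\qquad a+bu\neq0,
\end{equation}
in a full neighborhood of $0$. This has three consequences.

First, the index of the zero, that is the winding number of $\Psi$ along a small circle around it, is $n>0$. Second, $\db\Psi$ and $\db^2\Psi$ vanish at the zero. Third, $v=\db f/f$ extends across it. Thus, in every chart, $v$ is a $C^4$ solution of (\ref{riccati}) on the whole complement of $Z$, and locally on that complement
\begin{equation}\label{factor}
\Psi=F\,e^{-3w},\qquad \db w=v,\qquad F\ \text{holomorphic},\quad F\not\equiv0 .
\end{equation}

For analytic data this would finish the local analysis. In general it remains to study $Z$, about which we know so far only that it is closed.

\section{The Petrov type D equation on a small disc}\label{disc}

To approach $Z$ we need a bound on $v$ that does not depend on the solution. No pointwise bound of this kind exists. For $P=1$ and $\epsilon>0$ the functions $f=\epsilon+z-\bar z$ are nowhere vanishing solutions of (\ref{linear}), and the corresponding $v=-1/f$ are not even bounded in $L^1_{\rm loc}$ as $\epsilon\to0$. There is, however, a universal bound on the averages of $v$. For a test function $\chi$ let
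$$\|\chi\|_s:=\sup|\chi|+s\sup|\nabla\chi|+s^2\sup|\nabla^2\chi| .$$

\medskip
\noindent{\bf Lemma 1} {\it There is an absolute constant $C_0$ with the following property. Every point of $S$ is the center of a coordinate disc $B_*=B(0,r_*)$, $r_*\le\frac14$, such that for every $B(c,4s)\subset B_*$ and every $C^1$ solution $v$ of (\ref{riccati}) in $B(c,4s)$,
\begin{equation}\label{bound}
\Big|\int v\,\chi\,d^2z\Big|\ \le\ C_0\,s\,\|\chi\|_s\qquad\text{for all }\chi\in C^2_c\big(B(c,s)\big).
\end{equation}}
\medskip

The starting point is a device from the theory of polyanalytic functions \cite{Balk,BK}: on the circle $|z|=r$ one replaces $\bar z$ by $r^2/z$ and applies the argument principle. For a curved metric we first have to find curves on which $u$ agrees with a meromorphic function. These are boundaries of Hele-Shaw domains, which Ross and Witt Nystr\"om related to holomorphic discs \cite{RWN}. We construct the curves directly.

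\medskip
\noindent{\it Proof.} Choose $w$ with $\db w=v$ on $B(c,3s)$, and put $f=e^w$. Call a pair $(y,t)$ admissible if $B(y,3t)\subset B(c,3s)$. For an admissible pair introduce
$$x=\frac{z-y}{t},\qquad V(x)=t\,v(y+tx)=\partial_{\bar x}w,\qquad |x|<3 .$$
Let $M$ be the supremum of $|\int V\chi\,d^2x|$ over all admissible pairs and all $\chi\in C^2_c(B(0,1))$ with $\|\chi\|_1\le1$. It is finite because $v$ is bounded on $B(c,3s)$. We have to show that $M\le C_0$.

\smallskip
\noindent{\it Step 1: the curves.} Fix an admissible pair and write
$$\hat u(x):=\frac{P(y)^2}{t}\Big(u(y+tx)-u(y)-tx\,\partial u(y)\Big)=\bar x+\varepsilon(x).$$
By Taylor's formula $\|\varepsilon\|_{C^5(|x|\le2)}\le\delta$, where $\delta$ equals $r_*$ times a constant that depends only on the chart and on $u$. Shrinking $r_*$, we can make $\delta$ smaller than any prescribed absolute constant. By (\ref{linear}), $f=\hat a+\hat b\,\hat u$ with $\hat a,\hat b$ holomorphic in $x$.

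Let $Q=[\frac14,1]\times S_1$, with coordinates $(r,\theta)$, and let $\Pi$ be the projection onto the Fourier modes $e^{in\theta}$ with $n\ge2$. It is bounded on the Sobolev space $H^4(Q)$, which is an algebra and embeds in $C^2(Q)$. Consider the equation
\begin{equation}\label{fixed}
\varphi\ =\ re^{i\theta}-\Pi\big(\overline{\varepsilon\circ\varphi}\big)
\end{equation}
in a closed ball of $H^4(Q)$ around $re^{i\theta}$, of a fixed radius so small that $|\varphi|\le\frac32$ in the ball. By the chain rule and the Sobolev inequalities, $\varepsilon\circ\varphi$ and $(\nabla\varepsilon)\circ\varphi$ have $H^4$ norms at most $C\delta$ there. Hence $\varphi\mapsto\varepsilon\circ\varphi$ is Lipschitz with constant $C\delta$. For small $\delta$ the contraction principle gives a solution of (\ref{fixed}), and
\begin{equation}\label{close}
\|\varphi-re^{i\theta}\|_{C^2(Q)}\le C\delta .
\end{equation}
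In particular $\varphi$ is an embedding of $Q$. The curves $\theta\mapsto\varphi(r,\theta)$ are positively oriented and bound an increasing family of domains $G_r$.

The function $\varphi(r,\cdot)$ contains only the modes $n\ge1$. It is therefore the boundary value, at $\zeta=e^{i\theta}$, of a function $\varphi_r(\zeta)$ holomorphic in the unit disc and $C^1$ up to the boundary, with $\varphi_r(0)=0$ and $|\varphi_r|\le\frac32$. Moreover, by (\ref{fixed}), the modes $n\le-2$ cancel in
$$\hat u\circ\varphi=\bar\varphi+\varepsilon\circ\varphi .$$
Thus $\zeta\,\hat u(\varphi_r(\zeta))$ extends holomorphically from the unit circle to the disc.

\smallskip
\noindent{\it Step 2: the argument principle.} By Step 1, the function $\zeta f(\varphi_r(\zeta))$ also extends from the unit circle to a function holomorphic in the disc and continuous on its closure. Since $f=e^w$, it has no zeros on the circle and its winding number is $1$. The extension has therefore exactly one zero $\zeta_r$ in the disc, and it can be written as $(\zeta-\zeta_r)e^{h(\zeta)}$ with $h$ holomorphic in the disc and continuous on its closure. Adjusting $h$ by a constant, we get
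$$w(\varphi_r(\zeta))=\log\Big(1-\frac{\zeta_r}{\zeta}\Big)+h(\zeta),\qquad|\zeta|=1 .$$
We multiply by $\varphi_r'(\zeta)\,d\zeta$ and integrate over the circle. The term with $h$ drops out. Expanding the logarithm in powers of $\zeta_r/\zeta$ and using Stokes' theorem, we find
$$2i\int_{G_r}V\,d^2x=\oint_{\partial G_r}w\,dx=-2\pi i\,\varphi_r(\zeta_r).$$
Hence, for every solution $v$,
\begin{equation}\label{mean}
\Big|\int_{G_r}V\,d^2x\Big|\ \le\ \frac{3\pi}{2},\qquad \frac14\le r\le1 .
\end{equation}

\smallskip
\noindent{\it Step 3: a fixed test function.} Let
$$\tilde\rho:=-\int_{1/4}^1\rho_0'(r)\,{\bf 1}_{G_r}\,dr .$$
By (\ref{mean}), $|\int V\tilde\rho\,d^2x|\le C$. The function $\tilde\rho$ equals $\rho_0(0)$ in $G_{1/4}$, vanishes outside $G_1$, and satisfies $\tilde\rho(\varphi(r,\theta))=\rho_0(r)$. It follows from (\ref{close}) that $\tilde\rho-\rho\in C^2_c(B(0,1))$ and $\|\tilde\rho-\rho\|_1\le C\delta$. The definition of $M$ now gives $|\int V\rho\,d^2x|\le C(1+\delta M)$, that is
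\begin{equation}\label{rho}
t\,\big|(v*\rho_t)(y)\big|\ \le\ C(1+\delta M)\qquad\text{for every admissible }(y,t).
\end{equation}

\smallskip
\noindent{\it Step 4: all test functions.} Fix again an admissible pair $(y,t)$ and the corresponding $V$. Write $\rho^{(j)}=\rho_{2^{-j}}$. For $|x|\le\frac32$ and $j\ge2$ the pair $(y+tx,2^{-j}t)$ is admissible, so (\ref{rho}) implies
$$\big|(V*\rho^{(j)})(x)\big|\le C\,2^j(1+\delta M).$$
Let $\chi\in C_c^2(B(0,1))$ with $\|\chi\|_1\le1$. The functions $\chi*\rho^{(j)}*\rho^{(j)}$ converge uniformly to $\chi$. Telescoping this sequence, as in the local reproducing formula of \cite{Rychkov}, we obtain
$$\int V\chi=\int\big(\chi*\rho^{(2)}\big)\big(V*\rho^{(2)}\big)+\sum_{j\ge3}\int\Big(\chi*\big(\rho^{(j)}-\rho^{(j-1)}\big)\Big)\Big(V*\big(\rho^{(j)}+\rho^{(j-1)}\big)\Big).$$
All the factors that contain $\chi$ are supported in $B(0,\frac32)$. Since $\rho$ is even and has unit integral, $|\chi*(\rho^{(j)}-\rho^{(j-1)})|\le C4^{-j}$. Summing the series and taking the supremum, we arrive at
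$$M\le C(1+\delta M).$$
We choose $r_*$ so that $C\delta\le\frac12$. As $M$ is finite, $M\le2C=:C_0$. The pair $(y,t)=(c,s)$ gives (\ref{bound}). \hfill$\square$

\section{The Petrov type D equation at zeros of high order}\label{high}

According to (\ref{factor}), outside $Z$ the function $\log|\Psi|$ is subharmonic up to the term $-3\re w$. We will compensate for this term by one function defined on the whole complement of $Z$ in $B_*$, at a cost that is only logarithmic in the distance to $Z$.

\medskip
\noindent{\bf Lemma 2} {\it Let $W\subset B(0,\frac14)$ be open, and let $d(z)=\dist(z,\mathbb C\setminus W)$. Suppose $v\in C^2(W)$ satisfies (\ref{bound}) whenever $B(c,4s)\subset W$. Then there is a real function $\beta\in C^2(W)$ such that
\begin{equation}\label{beta}
\Delta\beta\ \ge\ 4\re\partial v,\qquad\qquad \big(\beta*\rho_{d(z)/2}\big)(z)\ \le\ C_1\log\frac1{d(z)}\quad\text{for all }z\in W,
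\end{equation}
where $C_1$ is an absolute constant.}
\medskip

\noindent{\it Proof.} Put $E=\mathbb C\setminus W$. Let $\lambda|dz|$ be the Poincar\'e metric of curvature $-1$ on each component of $W$. We use three of its standard properties \cite{BP}:
\begin{equation}\label{poincare}
\Delta\log\lambda=\lambda^2,\qquad\lambda\le\frac2d,\qquad\lambda(z)\ge\frac{1}{C|p-q|}\quad\text{if }p,q\in E\text{ and }|z-p|\le2|p-q| .
\end{equation}
The last one follows by comparison with the Poincar\'e metric of $\mathbb C\setminus\{p,q\}$.

\smallskip
\noindent{\it Step 1: local potentials.} Take a Whitney partition of unity on $W$ \cite{Stein}. It consists of points $c_i\in W$ and smooth functions $\chi_i$ with $\sum_i\chi_i=1$ such that, with
$$d_i:=d(c_i),\qquad s_i:=d_i/20,$$
the discs $B(c_i,s_i/10)$ are disjoint, $\chi_i$ is supported in $B(c_i,s_i)$, and $\|\chi_i\|_{s_i}\le C$. (A maximal family of disjoint discs of this form has the property that the discs $B(c_i,s_i/2)$ cover $W$.) Define
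$$\sigma_i(z):=\frac1\pi\int\frac{v(\zeta)\chi_i(\zeta)}{z-\zeta}\,d^2\zeta,\qquad\text{so that}\qquad\db\sigma_i=v\chi_i .$$
Applying (\ref{bound}) to the test functions $\chi_i(\zeta)(z-\zeta)^{-1-j}$, we get
\begin{equation}\label{far}
|\nabla^j\sigma_i(z)|\le\frac{C\,d_i}{|z-c_i|^{1+j}}\qquad\text{for }|z-c_i|\ge2s_i,\quad j=0,1,2 .
\end{equation}

\smallskip
\noindent{\it Step 2: where to cut them off.} We will truncate $\sigma_i$ in a region where $\lambda$ is comparable to $1/d$, so that the error can be absorbed by $\log\lambda$. Let $p_i\in E$ be a point nearest to $c_i$, and set
$$R_i:=\min\{|q-p_i|:\ q\in E,\ |q-p_i|\ge d_i\}.$$
Thus $E$ has no points in the annulus $d_i\le|z-p_i|<R_i$. Call the index $i$ thin if $R_i\ge100\,d_i$, and thick otherwise. Put
$$L_i:=\begin{cases}R_i,& i\text{ thin},\\ d_i,& i\text{ thick},\end{cases}\qquad\qquad T_i:=\Big\{z:\ \frac{L_i}{10}\le|z-c_i|\le\frac{L_i}5\Big\}.$$
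We need two geometric facts.

(a) {\it $T_i\subset W$, and on $T_i$ we have $L_i/20\le d\le2L_i$ and $\lambda\ge1/(CL_i)$.}

For thick $i$ we have $0.8\,d_i\le d\le1.2\,d_i$ on $T_i$. For thin $i$ and $z\in T_i$ we have $0.09R_i\le|z-p_i|\le0.21R_i$. Every point of $E$ is then either within $0.01R_i$ of $p_i$ or at least $R_i$ away from it, so $0.08R_i\le d(z)\le0.21R_i$. In both cases $|z-p_i|\le2R_i$ and $R_i\le100L_i$. The bound on $\lambda$ follows from (\ref{poincare}) with $p=p_i$ and $q$ a point realizing $R_i$.

(b) {\it For every $z\in\mathbb C$ and $\tau>0$, at most $C$ indices satisfy both $\tau\le d_i<2\tau$ and $|z-c_i|\le L_i/5$.}

The discs $B(c_i,\tau/200)$ with such indices are disjoint, so it suffices to confine their centers to two discs of radius $C\tau$. The thick centers lie in $B(z,\tau)$. If $i,j$ are both thin and $R_j\le R_i$, then
$$|p_i-p_j|\le d_i+\frac{R_i}5+\frac{R_j}5+d_j<R_i .$$
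By the definition of $R_i$ this forces $|p_i-p_j|<d_i$, and hence $|c_i-c_j|<6\tau$.

\smallskip
\noindent{\it Step 3: the sum.} Let $\psi_i$ be a smooth function equal to $1$ on $B(c_i,L_i/10)$, supported in $B(c_i,L_i/5)$, with $\|\psi_i\|_{L_i}\le C$. Note that $L_i/10\ge2s_i$. If $z\in W$ and $|z-c_i|\ge2s_i$, then $d_i\le10|z-c_i|$ and $d(z)\le11|z-c_i|$. For such $z$ the estimate (\ref{far}) gives
\begin{equation}\label{term}
\big|\nabla^j(\psi_i\sigma_i)(z)\big|\le\frac{C}{d(z)^j}\,\min\Big(1,\frac{d_i}{d(z)}\Big),\qquad j=0,1,2 .
\end{equation}
Only finitely many $d_i$ exceed any given positive number, and a compact subset of $W$ meets only finitely many discs $B(c_i,2s_i)$. Grouping the indices by the dyadic size of $d_i$ and using (b), we conclude that
$$\sigma:=\sum_i\psi_i\sigma_i$$
converges in $C^2$ on compact subsets of $W$.

We have $\Delta(\psi_i\sigma_i)=4\partial(v\chi_i)+e_i$, where $e_i=2\nabla\psi_i\cdot\nabla\sigma_i+\sigma_i\Delta\psi_i$ is supported in $T_i$. By (\ref{far}) and (a), on $T_i$
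$$|e_i|\le\frac{Cd_i}{L_i^3}\le C\lambda^2\,\frac{d_i}{d},\qquad\qquad d_i\le20\,d .$$
By (b), the sum over $i$ is dominated by a geometric series, so $\sum_i|e_i|\le C_2\lambda^2$ with an absolute constant $C_2$. Therefore
$$\beta:=\re\sigma+C_2\log\lambda$$
satisfies the first inequality in (\ref{beta}).

\smallskip
\noindent{\it Step 4: the average.} Fix $z\in W$ and put $t=d(z)/2$. On $B(z,t)$ we have $t\le d\le3t$, and $\log\lambda\le2\log(1/d(z))$ because $d(z)\le\frac14$. Consider first the indices for which $B(c_i,2s_i)$ does not meet $B(z,t)$. By (\ref{term}) and (b), their total contribution to $|\sigma|$ on $B(z,t)$ is at most
$$C\sum_{l\ge0}\min\Big(1,\frac{2^{-l}}{t}\Big)\le C\log\frac1{d(z)} .$$
For each remaining index $d_i$ is comparable to $t$ and $|c_i-z|\le Ct$, so there are at most $C$ of them. For such an index
$$\big((\psi_i\sigma_i)*\rho_t\big)(z)=\int v\,\chi_i\,J_i\,d^2\zeta,\qquad J_i(\zeta):=\frac1\pi\int\frac{\psi_i(y)\rho_t(z-y)}{y-\zeta}\,d^2y .$$
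The numerator in $J_i$ is supported in $B(z,t)$, and its derivatives of order $j\le2$ are bounded by $Ct^{-2-j}$. Thus $\|\chi_iJ_i\|_{s_i}\le C/t$, and by (\ref{bound}) the contribution of the index is at most $C$. This proves the second inequality in (\ref{beta}). \hfill$\square$

\medskip
We now return to a solution $\Psi\not\equiv0$ of (\ref{poly}), and show first that $Z$ is discrete. Let $z=0$ be a boundary point of $Z$, and let $B_*$ be the disc of Lemma 1 around it. By Sec.~\ref{finite} and Lemma 1, we can apply Lemma 2 to the function $v$ on $W=B_*\setminus Z$. Define
\begin{equation}
\Phi\ :=\ \log|\Psi|+3\beta .
\end{equation}
Locally $\Phi=\log|F|+3(\beta-\re w)$ by (\ref{factor}), and $\Delta\re w=4\re\partial v$. Hence $\Phi$ is subharmonic in $W$.

For $z\in W\cap B(0,r_*/4)$ the number $d(z)$ is the distance from $z$ to $Z$. Taylor's formula at the nearest point of $Z$ gives $|\Psi|\le{\rm const}\cdot d(z)^k$ on $B(z,d(z)/2)$. By the mean value inequality and (\ref{beta}),
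\begin{equation}\label{decay}
\Phi(z)\ \le\ \big(\Phi*\rho_{d(z)/2}\big)(z)\ \le\ (k-N_0)\log d(z)+{\rm const},\qquad N_0:=3C_1 .
\end{equation}
The additive constant depends on $\Psi$, but $N_0$ is absolute.

Assume $k>N_0$. We argue as in the potential theoretic proof of Rad\'o's theorem \cite{Ransford}. By (\ref{decay}), the extension of $\Phi$ by $-\infty$ on $Z$ is upper semicontinuous in $B(0,r_*/4)$. It satisfies the local mean value inequality at every point, so it is subharmonic. It is not identically $-\infty$, since $0$ is a boundary point of $Z$ and the zeros of $\Psi$ in $W$ are isolated. For every $p\in Z\cap B(0,r_*/4)$ we get from (\ref{decay})
$$\Phi(z)\le(k-N_0)\log|z-p|+{\rm const},$$
so the positive measure $\Delta\Phi$ has an atom of mass at least $2\pi(k-N_0)$ at $p$. That measure is locally finite. Hence $Z$ is finite near $0$.

We have shown that every boundary point of $Z$ is isolated in $Z$. The interior of $Z$ is therefore closed. As $S$ is connected and $Z\ne S$, the interior is empty, and $Z$ is discrete.

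It remains to find the index at a point $z=0$ of $Z$. We also have to exclude that the zeros of Sec.~\ref{finite} accumulate there. For large negative $\tau$ let
$$\mu(\tau):=\frac1{2\pi}\int_0^{2\pi}\log|\Psi(e^{\tau+i\theta})|\,d\theta,$$
and let $\nu(\tau)$ be the winding number of $\Psi$ along the circle $|z|=e^\tau$. The integer $\nu(\tau)$ is defined outside a discrete set of values of $\tau$. By (\ref{normal}) it is non-decreasing, with a positive jump at every circle that contains a zero. By (\ref{normal}) and Jensen's formula, $\mu$ is continuous and piecewise $C^1$. In the coordinates $z=e^{\tau+i\theta}$ the definition (\ref{v}) reads $(\partial_\tau+i\partial_\theta)\log\Psi=-6\bar zv$. Its real part, averaged over $\theta$, gives
$$\mu'(\tau)=\nu(\tau)-\frac3\pi\re\int_0^{2\pi}\bar z\,v\,d\theta .$$
Convolving with a fixed smooth probability density $\gamma$ supported in $[-1,1]$, we obtain
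$$(\gamma*\mu)'(\tau)=(\gamma*\nu)(\tau)-\frac3\pi\re\int\frac{\gamma(\tau-\log|z|)}{z}\,v\,d^2z .$$
The test function in the last integral is a sum of at most $C$ functions supported in discs of radius $s=e^\tau/100$, with centers in the annulus $e^{\tau-1}\le|z|\le e^{\tau+1}$. Each of them has norm $\|\cdot\|_s\le Ce^{-\tau}$. By Lemma 1 the last term is therefore bounded by an absolute constant $N_1$, and
\begin{equation}\label{slope}
(\gamma*\mu)'\ \le\ \gamma*\nu+N_1 .
\end{equation}
On the other hand $|\Psi|\le{\rm const}\cdot|z|^k$, so $(\gamma*\mu)(\tau)\le k\tau+{\rm const}$. Suppose that $\nu(\tau_0)<k-N_1$ for some $\tau_0$. By (\ref{slope}) and the monotonicity of $\nu$, there is then $k'<k$ such that $(\gamma*\mu)'\le k'$ for $\tau<\tau_0-1$. Integration gives $(\gamma*\mu)(\tau)\ge k'\tau-{\rm const}$, which is a contradiction as $\tau\to-\infty$. Hence
\begin{equation}\label{index}
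\nu\ \ge\ k-N_1 .
\end{equation}
A monotone integer valued function that is bounded below has only finitely many jumps as $\tau\to-\infty$. So $0$ is an isolated zero of $\Psi$, and its index is at least $k-N_1$.

We now fix an integer
\begin{equation}\label{k0}
k_0>\max(2,N_0,N_1).
\end{equation}
With $k=k_0$, every zero of $\Psi$ is isolated and has positive index. If $g$ and $\Psi$ are smooth, the argument applies to every $k\ge k_0$. A zero of infinite order would then have an index satisfying (\ref{index}) for all $k$, which is impossible. In the smooth case every zero therefore has the form (\ref{normal}).

\section{The Petrov type D equation on closed surfaces}\label{closed}

Let $S$ be closed, and let $\Psi\not\equiv0$ solve (\ref{poly}) with $k=k_0$. The zeros of $\Psi$ are isolated, so there are finitely many of them. The $1$-form $d\arg\Psi=\im(d\Psi/\Psi)$ is closed on their complement. Stokes' theorem, applied to $S$ with small discs around the zeros removed, gives
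\begin{equation}
\sum_{\Psi(p)=0}{\rm index}_p\,\Psi\ =\ 0 .
\end{equation}
All the terms are positive, so $\Psi$ has no zeros.

Now let the genus be $>0$, and let $\Psi$ be given by (\ref{Psi}). We use the following result of \cite{DKLS1}, applied to non-trivial bundles in \cite{LO}: on a closed orientable surface of genus $>0$, every solution of (\ref{typeD}) with $\Psi$ nowhere zero has constant $K$ and constant $\Omega$. The only other possibility is $\Psi\equiv0$, in which case $K=\Lambda/3$ and $\Omega=0$. In both cases
\begin{equation}
K={\rm const},\qquad\Omega={\rm const}.
\end{equation}
If $\omega$ is globally defined on $S$, then $\int_S\Omega\,\eta=0$ and so $\Omega=0$. Conversely, constant $K$ and $\Omega$ always solve (\ref{poly}).

\medskip
\noindent{\bf Remark}. A reversal of the orientation replaces $\Psi$ by $\bar\Psi$ and $z$ by $\bar z$, so it turns (\ref{poly}) into its complex conjugate. The equation is thus meaningful on a non-orientable surface. Passing to the orientable double cover, we see that on every closed surface $|\Psi|$ vanishes everywhere or nowhere. On a non-orientable one of non-positive Euler characteristic, $K$ is constant and $d\omega=0$.

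\section{Summary and Discussion}\label{summary}

We have determined the possible zero sets of solutions to the Petrov type D equation. Below, $k_0$ is the absolute constant (\ref{k0}). Sections \ref{finite}--\ref{closed} prove the following.

\medskip
\noindent{\bf Theorem 1} {\it Let $S$ be a connected oriented surface with a Riemannian metric of class $C^{k_0+2}$. Let $\Psi\not\equiv0$ be a complex function of class $C^{k_0}$ that satisfies
$$\bar m^A\bar m^BD_AD_B\Psi^{-\frac13}=0\qquad\text{wherever }\Psi\neq0 .$$
Then:

(i) every zero of $\Psi$ is isolated and has positive index, and $\db\Psi=\db^2\Psi=0$ there;

(ii) if the metric and $\Psi$ are smooth, then in a complex coordinate centered at a zero, $\Psi$ equals $z^n$ times a smooth nowhere vanishing function, for some $n\geq1$;

(iii) if $S$ is closed, then $\Psi$ has no zeros.}
\medskip

In the remaining statements we assume $g\in C^{k_0+2}$ and $\omega\in C^{k_0+1}$, which includes all smooth data. Section \ref{closed} gives the classification of \cite{DKLS1,LO} with the non-degeneracy condition removed.

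\medskip
\noindent{\bf Theorem 2} {\it On a closed connected orientable surface of genus $\ge1$, a pair $(g,\omega)$ satisfies the Petrov type D equation at all the points where $K-\frac\Lambda3+i\Omega\ne0$ if and only if
$$K={\rm const},\qquad d\omega=0 .$$
For a horizon that is a non-trivial $U(1)$ bundle over such a surface, the corresponding condition is $K={\rm const}$ and $\Omega={\rm const}$.}
\medskip

This answers the question left open in \cite{DKLS1}: allowing degenerate subsets adds only the solutions with $K=\Lambda/3$ and $d\omega=0$ everywhere. By (\ref{weyl}) and Theorem 1(i), the whole Weyl tensor vanishes at every zero of $\Psi$. The spacetime form of the result is therefore as follows.

\medskip
\noindent{\bf Theorem 3} {\it Let $H$ be a connected non-extremal isolated horizon, stationary to the second order, in a $4$-dimensional vacuum spacetime with an arbitrary cosmological constant. Suppose the Weyl tensor is of type II at no point of $H$. Then either it vanishes on all of $H$, or it is of type D except on a discrete set of null generators, along which it vanishes. In particular the types III and N do not occur. If the space of the null generators is compact, the type is D everywhere or O everywhere.}
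\medskip

The possible types were listed in \cite{DLP1} under the assumption that the type is constant on $H$. For a compact space of generators, Theorem 3 derives that constancy from the absence of type II points. Since the type II condition is open, Theorem 2 also has the following consequence.

\medskip
\noindent{\bf Corollary 1} {\it Let $H$ be a non-extremal vacuum isolated horizon, stationary to the second order, with a closed connected orientable section of genus $\ge1$. If $d\omega\not\equiv0$, or if $K$ is not constant, then the Weyl tensor is of type II on a non-empty open subset of $H$.}
\medskip

On the sphere, Theorem 1(iii) supplies the non-degeneracy hypothesis of the axisymmetric classifications \cite{LPkerr,DLP2,DLR} and of the symmetry theorem for bifurcated horizons \cite{LS}. The only exception is $\Psi\equiv0$, the round non-rotating sphere with $K=\Lambda/3>0$.

The closedness of $S$ is needed in Theorem 1(iii), even if the metric is complete and has bounded curvature. Let $\Lambda<0$, let $g_0$ be the metric of curvature $-1$ on the unit disc, and let $h$ be any holomorphic function on the disc with $|h|\le|\Lambda|/6$. The metric $g=e^{2\phi}g_0$ has the curvature $K=\Lambda/3+\re h$ if
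$$\Delta_{g_0}\phi=-1-\Big(\frac\Lambda3+\re h\Big)e^{2\phi}.$$
The constants $e^{2\phi}=2/|\Lambda|$ and $e^{2\phi}=6/|\Lambda|$ are a subsolution and a supersolution. Solving on an exhaustion by smaller discs and passing to a limit, we obtain a smooth solution between them, so $g$ is complete. By the Poincar\'e lemma there is $\omega$ with $d\omega=(\im h)\,\eta$. Then $\Psi=h$, and (\ref{poly}) holds because $\db h=0$. The choice $h=|\Lambda|z^n/6$ produces a zero of any order $n$, and a Blaschke product produces infinitely many zeros. Thus the description of the zeros in Theorem 1(ii) is sharp as well.

The closest earlier result is the dichotomy for the Near Horizon Geometry equation \cite{LPextremal,DKLS2}, and our final count of indices is analogous to the one in \cite{DKLS2}. There the equation identifies $v$ with the component $\omega_{\bar z}$ of a regular $1$-form, so the factorization (\ref{factor}) holds across all the zeros from the outset. Here $v$ is a priori singular on an unknown closed set, and Lemmas 1 and 2 replace that regularity. Unique continuation for the scalar inequality $|\db\Psi|\le{\rm const}\cdot|\Psi|/|z|$, singular at one point, is known \cite{PZ}. It does not cover the present case, in which the singular set is arbitrary and the bound holds only on average. The Rad\'o type theorems for polyanalytic functions \cite{Daghighi} concern the set on which a solution of the flat version of (\ref{linear}) vanishes, while we deal with the set on which it becomes infinite.

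We have not computed $k_0$. The equation itself makes sense for $\Psi\in C^2$, and our argument does not decide whether Theorem 1 holds at that minimal regularity.

\end{document}
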